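# Local systems on unipotent classes and Weyl group representations

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be a connected almost simple algebraic group over $\mathbf C$ with Weyl group $W$. For a unipotent class $C$ and $u\in C$, let $\mathbf b_C$ be the dimension of the variety of Borel subgroups containing $u$, and let $A_C$ be the component group of the centralizer of $u$. The Springer correspondence attaches to each $E\in\mathrm{Irr}\,W$ a pair $(C,\phi)$ with $\phi\in\mathrm{Irr}\,A_C$. We normalize it so that the unit representation goes to the regular class, and we write $\rho_C$ for the representation attached to $(C,1)$.

Lusztig [L6, Theorem 1.5] recovers the set of all $\rho_C$, the numbers $\mathbf b_C$, and the orders $|A_C|$ (for $G$ adjoint or simply connected) from the special representations of the parahoric subgroups of $W$. His theorem concerns the constant local system in good characteristic and is proved type by type. We extend it in three ways.

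- For every $E\in\mathrm{Irr}\,W$ and every isogeny type, the restrictions of $E$ to parahoric subgroups determine $C$, $\mathbf b_C$, $\dim\phi$ and $|A_C|$. The representation ring of $A_C$ itself is realized by a parahoric subgroup. The proof is uniform (Theorem 1.4).
- The formulas for $\mathbf b_C$ and $|A_C|/\dim\phi$ extend to every irreducible equivariant local system on every unipotent class, that is, to the whole generalized Springer correspondence (Theorem 1.7).
- The determination of $C$, $\mathbf b_C$ and $\dim\phi$ from $E\in\mathrm{Irr}\,W$ extends to every characteristic (Theorem 1.9).

The formula for $|A_C|$ fails in every bad characteristic (see 1.10), and we have no substitute for it there.

**0.2.** The closest earlier results are in two later papers of Lusztig. In [L7, 1.4] he states the formulas for $\mathbf b_C$ and $\dim\phi$ in Theorem 1.4. He verifies them by computer in exceptional types and postpones the classical types. In [L7, 3.4] he conjectures a formula for $\mathbf b_C$ in bad characteristic. In [L8, 6.11] he conjectures one for the generalized Springer correspondence and obtains it in exceptional types. Theorems 1.9 and 1.7(a) establish these two formulas, the first with an adjusted list of subgroups. To our knowledge 1.4(c2), 1.7(b), and the formula for $|A_C|/\dim\phi$ in the generality of 1.4(b) are new.

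The link between cells and $W$-algebras that we use is due to Losev, Ostrik and Bezrukavnikov [Lo], [LO], [BL]. The canonical quantizations are those of Losev, Mason-Brown and Matvieievskyi [LMM]. The positivity argument in 3.2 follows an idea of Geck and Hézard [GH], who, like Taylor [T], find the necessary families case by case. Sums of symbols are used much as in [L6, §2] and [Wa]. Our proof of 1.4 does not separate types, but some of the results that it quotes were proved using the classification.

*Notation.* Representations are complex. We write $[E':E]$ for the multiplicity of $E'$ in the restriction of $E$. The invariant $b_E$ and truncated induction $j$ are as in [L6, 1.1, 1.3]. Recall that $b_{\rho_C}=\mathbf b_C$ in any characteristic.

## Contents

1. Statement of the main results.
2. Harish-Chandra bimodules.
3. The principal block.
4. Combinatorics.
5. The other blocks.
6. Bad characteristic.

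Index.

## 1. Statement of the main results

**1.1.** Consider a Weyl group with a weight function, which is the length unless we say otherwise. For an irreducible representation $E$, write the lowest term of its generic degree as $f_E^{-1}\mathbf q^{a_E}$. For the length function, let $E^\circ$ be the special representation in the family of $E$. Then $a_E=a_{E^\circ}$, $f_E$ divides $f_{E^\circ}$, and $f_{E\otimes\mathrm{sgn}}=f_E$; see [L1].

**1.2.** Let $X$ be the character lattice of a maximal torus of $G$ and $\Phi$ the set of roots. Let $\alpha_i$ $(i\in\tilde I)$ be the simple roots together with the root whose coroot is lowest. For $J\subsetneq\tilde I$, the parahoric subgroup $W_J$ is generated by the reflections in the $\alpha_j$, $j\in J$.

Let $\Omega\subset W$ be the image of the stabilizer of the fundamental alcove in $X\rtimes W$. It permutes $\tilde I$ and is isomorphic to $X/\mathbf Z\Phi$, the character group of the centre of $G$. Let $\Omega_J$ be the stabilizer of $J$. For $E'\in\mathrm{Irr}\,W_J$ let $\Omega_{J,E'}$ be the stabilizer of $(J,E')$.

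Let $\mathbf R_J$ be the asymptotic Hecke ring of $W_J$, with its basis $t_w$ $(w\in W_J)$; see [L4, §18].

**1.3.** Let $E\in\mathrm{Irr}\,W$. Let $c_E$ be the maximum of $a_{E'}$ over all $J$ and all $E'\in\mathrm{Irr}\,W_J$ with $[E':E]\ne0$. Let $\mathcal Z_E$ be the set of pairs $(J,E')$ attaining this maximum. Put
$$\mathfrak f_E=\max_{\mathcal Z_E}f_{E'}|\Omega_{J,E'}|,\qquad \mathfrak n_E=\max_{\mathcal Z_E}f_{E'^\circ}/f_{E'}.$$

**Theorem 1.4.** *Let $E\in\mathrm{Irr}\,W$ correspond to $(C,\phi)$.*

*(a) We have $c_E=\mathbf b_C$, and $j_{W_J}^W(E'^\circ)=\rho_C$ for all $(J,E')\in\mathcal Z_E$.*

*(b) We have $\mathfrak f_E=|A_C|/\dim\phi$ and $\mathfrak n_E=\dim\phi$.*

*(c) There are $J$ and a family $\mathcal F$ of $W_J$, depending only on $C$, with the following properties.*

*(c1) Exactly one $E'\in\mathcal F$ occurs in $E|_{W_J}$. It occurs once, and $(J,E')$ attains all three maxima in 1.3.*

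*(c2) For some distinguished involution $d\in W_J$, the ring $t_d(\mathbf R_J\rtimes\Omega_J)t_d$ is isomorphic to the representation ring of $A_C$. The elements $t_w\omega$ lying in it correspond to the irreducible representations.*

**1.5.** Let $E=\rho_C$ and $(J,E')\in\mathcal Z_E$. Then $b_{E'}\le b_E=a_{E'}$, so $E'$ is special. Thus $\mathcal Z_E$ is the set defined in [L6, 1.3]. Taking $G$ adjoint and then simply connected, and using 2.4(a), we recover [L6, Theorem 1.5].

**1.6.** Let $G$ be simply connected. The set of all pairs $(C,\phi)$ is partitioned into blocks, and each block $\mathcal B$ is in bijection with $\mathrm{Irr}\,W_{\mathcal B}$ for a relative Weyl group $W_{\mathcal B}$ [L2]. In [L8, §5], $W_{\mathcal B}$ is presented as the quotient of a weighted affine Weyl group by its translations. Let $\Omega_{\mathcal B}$ be the group of diagram automorphisms induced by $\Omega$. Apart from the principal block and the blocks with $W_{\mathcal B}=1$, the data are as follows.

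| | $G$ and block | type; weights | $\Omega_{\mathcal B}$ |
|---|---|---|---|
| (i) | $SL_{dr}$, $d\ge2$ | $\tilde A_{r-1}$; $d,\dots,d$ | rotations |
| (ii) | $Sp_N$, $N=k(k+1)+2r$, $k\ge1$ | $\tilde C_r$; $k+1,1,\dots,1,k$ | $1$ |
| (iii) | $Spin_N$, from $SO_N$, $N=k^2+2r$, $k\ge2$ | $\tilde C_r$; $k,1,\dots,1,k$ | order $2$ |
| (iv) | $Spin_N$, not from $SO_N$, $N=k(k+1)/2+4r$, $k\ge0$ | $\tilde C_r$; $k+1,2,\dots,2,k$ | $1$ |
| (v) | $E_6$ | $\tilde G_2$; $3,3,1$ | $1$ |
| (vi) | $E_7$ | $\tilde F_4$; $2,2,2,1,1$ | $1$ |

For $k=0$, row (iv) stands for $\tilde B_r$ with weights $1,2,\dots,2$ and $|\Omega_{\mathcal B}|=2$. For $E\in\mathrm{Irr}\,W_{\mathcal B}$ we define $c_E$ and $\mathfrak f_E$ as in 1.3, using the weighted parahoric subgroups and $\Omega_{\mathcal B}$.

**Theorem 1.7.** *Let $\mathcal B$ be any block. Let $E\in\mathrm{Irr}\,W_{\mathcal B}$ correspond to $(C,\phi)$, and let the unit representation correspond to $(C_1,\phi_1)$. Then*
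$$\text{(a)}\quad \mathbf b_C-\mathbf b_{C_1}=c_E,\qquad\qquad \text{(b)}\quad \frac{|A_C|}{\dim\phi}=\frac{\mathfrak f_E}{|\Omega_{\mathcal B}|}\cdot\frac{|A_{C_1}|}{\dim\phi_1}.$$

**1.8.** Let $p$ be a prime. For $x\in\mathbf Q\Phi$ and $y\in\mathbf Z[1/p]\check\Phi$, let $W_{x,y}$ be generated by the reflections in the roots $\alpha$ with $\langle\check\alpha,x\rangle\in\mathbf Z$ and $\langle y,\alpha\rangle\in\mathbf Z$. The groups $W_{x,0}$ are the conjugates of the parahoric subgroups. Define $c^p_E$, $\mathcal Z^p_E$, $\mathfrak n^p_E$ as in 1.3, using all $W_{x,y}$ in place of the $W_J$.

**Theorem 1.9.** *Let $E\in\mathrm{Irr}\,W$ correspond to $(C,\phi)$ under the Springer correspondence in characteristic $p$. Then $c^p_E=\mathbf b_C$ and $\mathfrak n^p_E=\dim\phi$. Moreover $j_U^W(E'^\circ)=\rho_C$ for all $(U,E')\in\mathcal Z^p_E$.*

**1.10.** The restriction on the denominators of $y$, which [L7, 3.4] does not impose outside type $E_8$, is necessary. Without it, in type $G_2$ with $p=2$, both linear characters with $b_E=3$ would have $c^p_E=3$, although one of them belongs to the subregular class.

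Theorems 1.4 and 1.7 also hold in good characteristic not dividing $|\Omega|$, since the groups $A_C$ and the correspondences are the same there. For adjoint $G$ in any bad characteristic, the regular class has $A_C\ne1$ [Spr], while the unit representation of every reflection subgroup has $f=1$. Hence no choice of reflection subgroups extends the formula for $|A_C|$ to bad characteristic.

## 2. Harish-Chandra bimodules

**2.1.** Let $\mathcal U$ be the enveloping algebra of $\mathrm{Lie}\,G$. For Harish-Chandra bimodules we require that the adjoint action integrate to $G$. We identify unipotent classes with nilpotent orbits.

A regular central character can be represented by $\lambda\in X\otimes\mathbf C$ with the following properties, for some $J$. The integral roots have base $\{\alpha_j;j\in J\}$, we have $\langle\check\alpha_j,\lambda\rangle>0$ for $j\in J$, and
$$\{w\in W;\ w\lambda-\lambda\in X\}=W_J\rtimes\Omega_\lambda,\qquad\Omega_\lambda\subset\Omega_J.$$
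For rational $\lambda$ this is seen by moving $\lambda$ into the alcove. Any other $\lambda$ has the same stabilizers modulo $X$ and modulo $\mathbf Z\Phi$ as some rational point. Given $J$, we can arrange $\Omega_\lambda=\Omega_J$ by taking $\lambda$ congruent modulo $\mathbf Z\Phi$ to the barycentre of the facet of type $J$.

We say that a family of $W_J$ *lies over* $C$ if truncated induction takes its special representation to $\rho_C$. By [Jo], every family lies over some class.

Consider Harish-Chandra bimodules with central character $\lambda$ on both sides and support in $\bar C$, modulo those supported on $\bar C-C$. The semisimple objects form a rigid monoidal category $\mathcal C_C$. The following is known; see [BL, 2.2], [BFO], [Jo].

(a) *There is a ring isomorphism $\bigoplus_CK(\mathcal C_C)\cong\mathbf R_J\rtimes\Omega_\lambda$ taking the simple objects to the elements $t_w\omega$. The centre of $G$ acts on $t_w\omega$ by the character $\omega$. The primitive quotients of $\mathcal U$ correspond to the $t_d$ with $d$ distinguished, and the dual of $t_w$ is $t_{w^{-1}}$.*

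The reference [BL] treats adjoint $G$. In general one adjoins the translation equivalences from $\lambda$ to $\omega\lambda$, which permute the wall-crossing functors as $\omega$ permutes $J$.

Coherent continuation identifies $\mathbf C[W_J]$ with $\mathbf C\otimes\mathbf R_J$. On simple modules this is Lusztig's identification, up to tensoring with the sign. The part of $\mathbf R_J$ coming from $\mathcal C_C$ corresponds to the families over $C$.

Give $E'\in\mathrm{Irr}\,W_J$ a Hermitian inner product for which $t_{w^{-1}}$ is adjoint to $t_w$. The Schur relations [L4, §§19, 20] read
$$\sum_w|(t_wv',v)|^2=f_{E'}\|v'\|^2\|v\|^2.\tag{b}$$

**2.2.** Fix $C$ and put $A=A_C$. Let $\mathcal W$ be the finite $W$-algebra of $C$ and $Q$ the reductive centralizer, so that $Q/Q^0=A$. The group $Q$ acts on $\mathcal W$, and $\mathrm{Lie}\,Q\subset\mathcal W$. Let $V_y$ $(y\in\mathcal Y)$ be the finite dimensional simple $\mathcal W$-modules with central character $\lambda$. We use two results.

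(a) ([Lo, 1.2.2, 1.3.1]) *There is an exact, fully faithful monoidal functor $M\mapsto M_\dagger$ from Harish-Chandra bimodules supported on $\bar C$, modulo those supported on $\bar C-C$, to finite dimensional $Q$-equivariant $\mathcal W$-bimodules. Its image is closed under subquotients. It takes a primitive quotient $\mathcal U/I$ to $\bigoplus\mathrm{End}\,V_y$, summed over one $A$-orbit, and each orbit arises from exactly one $I$.*

Hence $\mathbf R_J\rtimes\Omega_\lambda$ acts on $\mathbf C[\mathcal Y]$, commuting with $A$.

(b) ([BL, Theorem 5.2]) *For rational $\lambda$, the $W_J\times A$-module $\mathbf C[\mathcal Y]$ is the part of the top homology of the Springer fibre on which $W_J$ acts through families lying over $C$.*

**2.3.** We prove the following upper bound.

(a) *Let $E$ correspond to $(C,\phi)$. If $[E':E]\ne0$ and the family of $E'\in\mathrm{Irr}\,W_J$ lies over $C$, then $f_{E'}|\Omega_{J,E'}|\le|A|/\dim\phi$.*

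Take $\lambda$ rational with $\Omega_\lambda=\Omega_J$, and make $\mathcal Y$ an orthonormal basis of $\mathbf C[\mathcal Y]$. A simple $Q$-equivariant bimodule over $\bigoplus_y\mathrm{End}\,V_y$ has the form
$$B=\bigoplus_{y,z}B_{yz}\otimes\mathrm{Hom}(V_z,V_y).$$
It acts on $\mathbf C[\mathcal Y]$ by the matrix $b_{yz}=\dim B_{yz}$, and its dual acts by the transpose.

Write $y\sim z$ if the action of $\mathrm{Lie}\,Q$ on $\mathrm{Hom}(V_z,V_y)$ integrates to $Q^0$. This is an $A$-invariant equivalence relation, and $b_{yz}=0$ unless $y\sim z$.

Let $y\sim z$. The simple $B$ with $b_{yz}\ne0$ are supported on the $A$-orbit of $(y,z)$. Through $B\mapsto B_{yz}$ they correspond to the irreducible projective representations, with one fixed cocycle, of the stabilizer of $(y,z)$ in $A$. The squares of their dimensions add up to the order of that stabilizer. Therefore
$$\sum_Bb_{yz}b_{y'z'}=|\{a\in A;\ ay=y',\ az=z'\}|.$$
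If $v$ is supported on one equivalence class $\kappa$, with stabilizer $A_\kappa$, this gives
$$\sum_B|(Bv,v)|^2=\sum_{a\in A_\kappa}|(av,v)|^2.\tag{b}$$

By 2.2(b), $E'\boxtimes\phi$ occurs in $\mathbf C[\mathcal Y]=\bigoplus_\kappa\mathbf C[\kappa]$. By Frobenius reciprocity, $E'\boxtimes\psi$ occurs in $\mathbf C[\kappa]$ for some $\kappa$ and some constituent $\psi$ of $\phi|_{A_\kappa}$. In particular $\dim\phi\le[A:A_\kappa]\dim\psi$.

An irreducible representation of a Weyl group extends to its stabilizer in the group of diagram automorphisms. Indeed, wreath products reduce this to irreducible Weyl groups, where the stabilizer is cyclic or $S_3$. Since $\Omega_{J,E'}$ is abelian, $\mathbf C[\kappa]$ therefore contains a copy of $E'\boxtimes\psi$ stable under $\Omega_{J,E'}$.

Let $v$ be a pure tensor of norm $1$ in this copy. By 2.2(a), distinct elements $t_w\omega$ belonging to $\mathcal C_C$ give distinct simple bimodules $B$. Using 2.1(b), then (b), then the Schur relations for $\psi$, we obtain
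$$f_{E'}|\Omega_{J,E'}|=\sum_{w\in W_J,\ \omega\in\Omega_{J,E'}}|(t_w\omega v,v)|^2\le\sum_B|(Bv,v)|^2=\frac{|A_\kappa|}{\dim\psi}\le\frac{|A|}{\dim\phi}.$$
This proves (a).

**2.4.** Let $A_{ad}$ be the quotient of $A$ by the image of the centre of $G$. We show:

(a) *There are $J$ and a family $\mathcal F$ over $C$ such that 1.4(c2) holds and the special representation $E_0\in\mathcal F$ satisfies $f_{E_0}=|A_{ad}|$ and $|\Omega_{J,E_0}|=|A|/|A_{ad}|$.*

Let $I$ be the kernel of the map from $\mathcal U$ to the canonical quantization of the universal $G$-equivariant cover of $C$. We use the following facts from [LMM, §§5, 6]. The ideal $I$ is primitive with associated variety $\bar C$, and $(\mathcal U/I)_\dagger$ is one dimensional. The functor $\dagger$ identifies Harish-Chandra $\mathcal U/I$-bimodules, modulo those of smaller support, with representations of $A$. (The quantization itself gives the regular representation.)

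The central character $\gamma$ of $I$ may be singular. Choose a regular $\lambda\in\gamma+\mathbf Z\Phi$ whose integral chamber has $\gamma$ in its closure. By the translation principle [Ja, Kap. 5, 6], $I$ is the translate of a primitive ideal $I'$ with central character $\lambda$ and the same associated variety. Moreover, translation to $\gamma$ on either side takes a simple bimodule to a simple one or to $0$.

Let $P$ and $P'$ be the left and right translates of $\mathcal U/I'$. Then $P\otimes_{\mathcal U}P'$ is its two-sided translate, which contains $\mathcal U/I$. In the quotient category it is simple, hence equal to $\mathcal U/I$.

Apply $\dagger$ and compare dimensions. The $A$-orbit belonging to $I'$ must be a single point, and the multiplicity spaces of $P_\dagger$ and $P'_\dagger$ must be lines. Thus $P'\otimes P$ is invertible and idempotent, so it is $\mathcal U/I'$ in the quotient category. It follows that $M\mapsto P'\otimes M\otimes P$ is a monoidal equivalence between the quotient categories for $I$ and $I'$.

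Normalize $\lambda$ as in 2.1 and let $t_d$ correspond to $I'$. We have shown that $t_d(\mathbf R_J\rtimes\Omega_\lambda)t_d$ is the representation ring of $A$, compatibly with bases and with the action of the centre of $G$. Let $\mathcal F$ be the family on which $t_d$ acts nontrivially. It lies over $C$.

The subring $t_d\mathbf R_Jt_d$ is the representation ring of $A_{ad}$. The standard trace $\sum_{E'}f_{E'}^{-1}\mathrm{tr}_{E'}$ of $\mathbf R_J$ restricts on it to the multiplicity of the unit representation. In the latter trace, evaluation at $1\in A_{ad}$ has coefficient $|A_{ad}|^{-1}$. So some $E'\in\mathcal F$ has $f_{E'}=|A_{ad}|$, whence $f_{E_0}\ge|A_{ad}|$.

Exactly $|A|/|A_{ad}|$ elements $\omega\in\Omega_\lambda$ satisfy $t_d\mathbf R_J\omega t_d\ne0$. Each of them fixes $\mathcal F$, hence $E_0$. On the other hand, 2.3(a) gives $f_{E_0}|\Omega_{J,E_0}|\le|A|$. The two equalities in (a) follow, and so does $\Omega_{J,E_0}\subset\Omega_\lambda$. Replacing $\Omega_\lambda$ by $\Omega_J$ therefore does not change the ring. This proves (a).

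## 3. The principal block

**3.1.** Lusztig's theorem [L3, 10.7], applied to character sheaves induced from a maximal torus, gives the following.

(a) *Suppose that $E$ corresponds to $(C',\phi')$, that $[E':E]\ne0$, and that the family of $E'\in\mathrm{Irr}\,W_J$ lies over $C$. Then either $C'=C$ or $\mathbf b_{C'}>\mathbf b_C=a_{E'}$.*

**3.2.** Let $\mathcal F$ be a family of $W_J$ over $C$, with special representation $E_0$. Let $E$ correspond to $(C,\phi)$. We show:

(a) *$\sum_{E'\in\mathcal F}[E':E]\,f_{E_0}/f_{E'}\le\dim\phi$, with equality if $f_{E_0}=|A_{ad}|$.*

We may take $G$ adjoint, so that $A=A_{ad}$. Pass to the split group over $\mathbf F_q$, where $q$ is a sufficiently divisible power of a large prime. Choose a rational $u\in C$ for which Frobenius fixes $A$ pointwise and fixes each component of the Springer fibre.

For $a\in A$ let $\Gamma_a$ be the generalized Gelfand–Graev character of the twist of $u$ by $a$. Let $D$ be Alvis–Curtis duality. For $E_1\in\mathrm{Irr}\,W$ put
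$$\Psi_{E_1}=|W|^{-1}\sum_{w\in W}\mathrm{tr}(w,E_1)\sum_\theta R_{T_w}^\theta.$$
Lusztig's formula ([L3, §§7, 8]; see also [DLM, §6]) gives
$$|A|^{-1}\sum_{a\in A}\mathrm{tr}(a,\phi)D\Gamma_a=\pm\Psi_E+\sum_{E_1}m_{E_1}\Psi_{E_1}\tag{b}$$
for certain scalars $m_{E_1}$. Here $E_1$ runs over representations attached to classes of dimension greater than $\dim C$.

Take a character of the split torus with stabilizer $W_J$, and let $R_{E'}$ $(E'\in\mathrm{Irr}\,W_J)$ be the almost characters of its series. The Deligne–Lusztig orthogonality relations give $\langle\Psi_{E_1},R_{E'}\rangle=[E':E_1]$.

Let $\chi$ be the principal series character attached to $E_0$. By [L1, 4.23], its uniform part is $\sum_{E'\in\mathcal F}f_{E'}^{-1}R_{E'}$. Since $D\chi$ is a character, $N(a)=\langle\Gamma_a,D\chi\rangle$ is a class function on $A$ with values in $\mathbf N$.

Pair (b) with $\chi$. The terms $\Psi_{E_1}$ contribute nothing, by 3.1(a). Hence
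$$\sum_{E'\in\mathcal F}\frac{[E':E]}{f_{E'}}=\frac1{|A|}\Big|\sum_a\mathrm{tr}(a,\phi)N(a)\Big|.\tag{c}$$

For $E=\rho_C$, any $E'\in\mathcal F$ that occurs has $b_{E'}\le b_E=a_{E'}$. So only $E_0$ occurs, and it occurs once. Thus $\sum_aN(a)=|A|/f_{E_0}$, and (c) yields the inequality in (a).

If $f_{E_0}=|A|$, then $N$ is the characteristic function of a single element $a$. This element is central because $N$ is a class function. Then $|\mathrm{tr}(a,\phi)|=\dim\phi$, and equality holds.

**3.3.** We prove Theorem 1.4. Take $(J,\mathcal F)$ as in 2.4(a), so that (c2) holds. By 3.2(a),
$$\sum_{E'\in\mathcal F}[E':E]\,|A_{ad}|/f_{E'}=\dim\phi.$$
By 2.3(a) for the adjoint group, every $E'$ that occurs has $|A_{ad}|/f_{E'}\ge\dim\phi$. Hence exactly one $E'$ occurs, it occurs once, and $f_{E'}=|A_{ad}|/\dim\phi$.

The group $\Omega_{J,E_0}\subset W$ fixes both $E$ and $\mathcal F$, so it fixes $E'$. Therefore $\Omega_{J,E'}=\Omega_{J,E_0}$, and
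$$a_{E'}=\mathbf b_C,\qquad f_{E'}|\Omega_{J,E'}|=|A_C|/\dim\phi,\qquad f_{E_0}/f_{E'}=\dim\phi.$$
Now 3.1(a) gives 1.4(a). In particular all pairs in $\mathcal Z_E$ belong to families over $C$. So 2.3(a) and 3.2(a) show that the last two values are maximal. This proves 1.4(b) and (c1).

## 4. Combinatorics

**4.1.** Let $W_r$ be the Weyl group of type $B_r$ and $W'_r$ its subgroup of type $D_r$. We label $\mathrm{Irr}\,W_r$ by bipartitions $E=(\alpha,\beta)$, with $(r,\emptyset)$ the unit representation.

Let $m\ge1$ be an integer and $\delta\in\frac12\mathbf N$. The $(m,\delta)$-symbol of $E$ has the two infinite rows
$$(\alpha_i+\delta-mi)_{i\ge1},\qquad(\beta_i-mi)_{i\ge1}.$$
Let $z^{m,\delta}(E)=(z_1\ge z_2\ge\cdots)$ be the list of all its entries. The *gaps* are $g_j=z_j-z_{j+1}$, with $g_0=\infty$. They satisfy $g_{j-1}+g_j\ge m$. Let $z^0$ be the list for the empty bipartition, and put
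$$n^{m,\delta}(E)=\sum_j(j-1)(z_j-z_j^0)=\sum_{l\ge1}\Big(r-\sum_{j\le l}(z_j-z_j^0)\Big).$$

Give the transpositions in $W_r$ weight $1$ and the sign changes weight $\delta$. By [L4, 22.14]:

(a) *We have $a_E=n^{1,\delta}(E)$. If $\delta\notin\mathbf N$ then $f_E=1$. If $\delta\in\mathbf N$ then $f_E=2^{(s-\delta)/2}$, where $s$ is the number of unrepeated entries of $z^{1,\delta}(E)$.*

Scaling the weights scales $a_E$ and preserves $f_E$. When $\delta=0$, a constituent $E'$ of $E|_{W'_r}$ has $a_{E'}=a_E$, and $f_E/f_{E'}$ is the order of its stabilizer in $W_r/W'_r$.

**4.2.** Write $\delta=\delta_1+\dots+\delta_m$, where the $\delta_\nu\in\frac12\mathbf N$ all lie in one interval $[d,d+1]$ with $d\in\mathbf N$. Consider a standard subgroup
$$W_{r_1}\times\dots\times W_{r_m}\times S\subset W_r,$$
where $S$ is a product of symmetric groups and the sign changes in the $\nu$-th factor have weight $\delta_\nu$. Let $E'=E_1\boxtimes\dots\boxtimes E_m\boxtimes F$ be an irreducible representation of it. Let $e$ be the termwise sum of the partitions labelling $F$. Put $z=z^{m,\delta}(E)$ and $x^\nu=z^{1,\delta_\nu}(E_\nu)$.

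(a) *If $[E':E]\ne0$ then $a_{E'}\le n^{m,\delta}(E)$, with equality if and only if $z=x^1+\dots+x^m+e$.*

By the Littlewood–Richardson rule, $\sum_{i\le k}\alpha_i+\sum_{i\le k'}\beta_i$ is at most the sum of the analogous numbers for the $E_\nu$, plus $e_1+\dots+e_{k+k'}$. Maximizing over $k+k'=l$ shows that each partial sum of $z$ is at most the corresponding partial sum of $\sum x^\nu+e$.

All the empty symbols involved can be put in decreasing order in the same way: take $d+1$ entries from the first row, then alternate between the rows. So their lists add termwise. Since $a_F=\sum(j-1)e_j$, assertion (a) follows from the second expression for $n^{m,\delta}$.

We call $E'$ *extremal* if $[E':E]\ne0$ and equality holds in (a). The same rule also gives:

(b) *Suppose that $E=E_1+\dots+E_m+(\alpha',\beta')$ termwise, and that $S$ is a single symmetric group with $F$ labelled by $\alpha'\cup\beta'$. Then $[E':E]\ne0$.*

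**4.3.** Let $\delta\in\mathbf N$. Put $h_\nu(t)=\lfloor(t+\nu-1)/m\rfloor$ and $\delta_\nu=h_\nu(\delta)$ for $1\le\nu\le m$.

(a) *There is an extremal $E'$ with $S=1$.*

Indeed, applying $h_\nu$ to every entry of the symbol of $E$ produces the $(1,\delta_\nu)$-symbol of a bipartition $E_\nu$. The maps $h_\nu$ are nondecreasing and their sum is the identity of $\mathbf Z$. Hence $E=\sum E_\nu$ and $z=\sum x^\nu$.

**4.4.** In the setting of 4.3, take $m=2$ and put $k=\lfloor\delta/2\rfloor$. An *interval* of $z$ is a maximal set of consecutive integers, each occurring exactly once in $z$. There is one infinite interval if $\delta$ is odd and none otherwise. Let $\iota$ be the number of finite intervals.

(a) *The maximum of $f_{E'}$ over extremal $E'$ is $2^{\iota-k}$.*

Let $\epsilon_j^\nu$ be $1$ if the $j$-th gap of $x^\nu$ is positive, and $0$ otherwise. Then $x^\nu$ has $s_\nu=\sum_j(\epsilon^\nu_{j-1}+\epsilon^\nu_j-1)$ unrepeated entries. For extremal $E'$ we have $\epsilon_j^1+\epsilon_j^2\le\min(g_j,2)$. Therefore
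$$s_1+s_2\le\sum_j\big(\min(g_{j-1},2)+\min(g_j,2)-2\big)=2\iota+\delta-2k,$$
since the middle expression counts the ends of the intervals. Equality holds for the construction in 4.3. Now apply 4.1(a).

(b) *Let $\delta=2k$, and consider extremal $E'$ with $E_1=E_2$. If some gap of $z$ is $1$, then $f_{E'}\le2^{\iota-k-1}$. Otherwise there is such an $E'$ with $f_{E'}=2^{\iota-k}$ and with $S$ a single symmetric group.*

An unrepeated entry of $x^1=x^2$ forces both adjacent gaps of $z$ to be at least $2$, so it gives a one-element interval. A gap equal to $1$ lies in a longer interval. This proves the first assertion.

If no gap is $1$, let $x^1$ be the sequence with gaps $\min(g_j,1)$ that eventually agrees with the list of the empty $(1,k)$-symbol. Put $x_j^1$ in the same row as $z_j$. This defines $E_1$, with $s_1=\iota$. The sequence $e=z-2x^1$ is a partition, and 4.2(b) applies.

**4.5.** Let $m=2$ and $\{\delta_1,\delta_2\}=\{k/2,(k+1)/2\}$, with $k,\delta_1\in\mathbf N$. Let $\kappa$ be the number of $j$ with $g_{j-1}>\frac12$ and $g_j>\frac12$.

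(a) *Extremal $E'$ exist, and the maximum of $f_{E'}$ over them is $2^{(\kappa-\delta_1)/2}$.*

If $E'$ is extremal, a gap $\frac12$ in $z$ forces a gap $0$ in $x^1$. So $x^1$ has at most $\kappa$ unrepeated entries.

Conversely, let $x^2$ eventually agree with the list of the empty $(1,\delta_2)$-symbol. Let its $j$-th gap be $1$ if $z_j,z_{j+1}$ lie in the same row, and $\frac12$ otherwise. Put $x^1=z-x^2$, and distribute both sequences into rows as for $z$. The gaps of $x^1$ are nonnegative integers, and they vanish exactly where $g_j=\frac12$. Such gaps join different rows and are never adjacent, so the rows of $x^1$ decrease strictly. We obtain symbols of bipartitions with $E=E_1+E_2$, and $x^1$ has $\kappa$ unrepeated entries.

## 5. The other blocks

**5.1.** We prove Theorem 1.7. The unit representation has $c=0$ and $\mathfrak f=|\Omega_{\mathcal B}|$. It is therefore enough to show that $\mathbf b_C-c_E$ and $|A_C|/(\mathfrak f_E\dim\phi)$ are constant on $\mathcal B$. This is clear if $W_{\mathcal B}=1$, and it follows from 1.4 for the principal block.

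In case (i), the partition $\mu$ of $r$ corresponds to the class of type $d\mu$ [LS, §5]. Here $\mathbf b_C$ and $|A_C|$ are $d$ times their values for the class $\mu$ of $SL_r$. So 1.4 for $SL_r$ applies.

In cases (ii)–(iv), the parahoric subgroups are those of 4.2 with $m=2$. In case (iv) the weights are doubled, and for $k=0$ we use the last sentence of 4.1.

**5.2.** Put $\delta=2k+1$ in case (ii) and $\delta=2k$ in case (iii). By 4.2 and 4.3, $c_E=n^{2,\delta}(E)$.

By [L2, §§11–14], $z^{2,\delta}(E)$ is, up to shift, the list of entries of the symbol of $C$. Hence $\mathbf b_C-n^{2,\delta}(E)$ is constant; see [L6, 4.6, 5.4, 6.4]. The same references give $\dim\phi=1$ and $|A_C|=2^\iota$, except that $|A_C|=2^{\iota-1}$ in case (iii) when some gap is $1$.

In case (ii), 4.4(a) gives $\mathfrak f_E=2^{\iota-k}$. In case (iii), a pair fixed by $\Omega_{\mathcal B}$ has $E_1=E_2$, and the pair constructed in 4.4(b) is fixed. So $\mathfrak f_E$ is $2^{\iota-k}$ if some gap is $1$, and $2^{\iota-k+1}$ otherwise. In both cases the required ratio is constant.

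**5.3.** In case (iv) put $\delta=k+\frac12$ and $z=z^{2,\delta}(E)$. By 4.2 and 4.5,
$$c_E=2n^{2,\delta}(E),\qquad\mathfrak f_E=2^{(\kappa-\delta_1)/2}.$$

The correspondence of [LS, §4] can be written as follows. Put $\mu_j=4z_j+4j+\text{const}$, with the constant chosen so that the sequence eventually alternates between $-1$ and $1$. All $\mu_j$ are odd. Whenever $g_j=\frac12$ we have $\mu_{j+1}=\mu_j+2$; replace these two terms by two copies of their mean. The resulting partition $\pi$ is the Jordan type of $C$.

(In [LS] this is a recursion. Truncate after a pair $-1,1$ and read from the right. A term $\mu_j\equiv1\pmod4$ contributes the part $(\mu_j-1)/4-t$ to one partition, and a term $\mu_j\equiv3$ contributes $(\mu_j-3)/4+t$ to the other. Here $t$ is the excess of terms $\equiv1$ over terms $\equiv3$ already read.)

Thus $\pi$ has $\kappa$ odd parts. By [L2, §14], $|A_C|/\dim\phi=2^{1+\lfloor\kappa/2\rfloor}$. Since $\kappa\equiv N\pmod2$, this is a constant multiple of $\mathfrak f_E$.

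Choose a large $l$ that does not separate a pair. Then
$$\sum_{j\le l}(j-1)\mu_j=\sum_j(j-1)\pi_j+\frac{l-\kappa}2.$$
The dimension formula for centralizers in $SO_N$ is
$$2\mathbf b_C+\lfloor N/2\rfloor=\sum_j(j-1)\pi_j+\frac{N-\kappa}2.$$
Subtracting shows that $\mathbf b_C-2n^{2,\delta}(E)$ is constant.

**5.4.** In cases (v) and (vi), $C_1$ is regular and the equality $c_E=\mathbf b_C$ is due to Lusztig [L8]. We must show that $\mathfrak f_E=|A_{ad}|/\dim\phi$. We use the tables in [Spa] and [L6, §7], and the values of $a,f$ in [GJ, §1.3]. We compute $a_E,f_E$ by viewing $W_{\mathcal B}$ as a parahoric subgroup, so that $a_E\le c_E$.

In case (v), $c$ takes the values $0,1,3,4,9,12$ and $a$ takes the values $0,1,3,3,7,12$. We have $\dim\phi=1$. The order $|A_{ad}|$ is $2$ if $c_E=3$ and $1$ otherwise. The only parahoric representations with $f>1$ are the two representations of $W_{\mathcal B}$ with $a=3$, and they have $f=2$. Since $c_E=3$ forces $a_E=3$, the result follows.

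**5.5.** In case (vi) the values are as follows, with exponents denoting multiplicities:
$$c:\ 0,1,2,3^2,4,5^2,6^2,7^2,8,9^2,12^2,13,15^2,16,20,21,28,36;$$
$$a:\ 0,1,2,3^4,5,6^2,7^5,10,11,12,15^4,20,25,36.$$
We have $|A_{ad}|=2$ for $c_E\in\{3,5,15\}$, $|A_{ad}|=6$ for $c_E=7$, and $A_{ad}=1$ otherwise.

Parahoric representations with $f>1$ occur only in the following cases.

- In type $F_4$, all those with $a=3$ or $15$ have $f=2$. Those with $a=7$ have degrees $4,6,6,12,16$ and $f=2,3,3,6,2$ respectively.
- In types $C_3$ and $A_1\times C_3$, they have $f=2$ and $a=3$ or $5$. Their $C_3$ factor is $(1^3,\emptyset)$, $(1^2,1)$, $(1,2)$ or $(\emptyset,3)$.

This settles all $E$ with $c_E\notin\{3,5,7,15\}$.

For $t=2,5,6,14$, the two lists contain equally many values $\le t$. For these $t$, therefore, $c_E\le t$ if and only if $a_E\le t$. Hence $a_E=c_E$ whenever $c_E\in\{3,7,15\}$. This gives $\mathfrak f_E=2$ for $c_E=3,15$. For $c_E=7$, the pairs with $\dim\phi=1,2$ correspond to representations of degrees $12,6$ respectively [Spa]. These have $\mathfrak f_E=6,3$, as required.

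Let $\eta$ be the linear character that is $-1$ on reflections of weight $1$ and $1$ on the others. Consider the reflection representation tensored with $\eta$, and the two dimensional irreducible representation trivial on reflections of weight $1$. They have $a=5$ and $a=3$, so both have $c\le5$. Their restrictions to $A_1\times C_3$ contain $\mathrm{sgn}\boxtimes(1^3,\emptyset)$ and $\mathrm{sgn}\boxtimes(\emptyset,3)$ respectively, each with $(a,f)=(5,2)$. They are therefore the two representations with $c_E=5$, and both have $\mathfrak f_E=2$. Theorem 1.7 is proved.

## 6. Bad characteristic

**6.1.** Let $E,C,\phi$ be as in 1.9. We may assume that $G$ is simply connected. An element $y$ as in 1.8 defines an element $s$ of $p$-power order in the maximal torus $T$ in characteristic $0$. Its centralizer $H$ is connected, with Weyl group $W_H=W_{0,y}$. We show:

(a) *Let $F\in\mathrm{Irr}\,W_H$ be attached to the unipotent class $C'$ of $H$, and suppose that $[F:E]\ne0$. Then $\mathbf b_{C'}\le\mathbf b_C$. If equality holds, then $\rho_C=j_{W_H}^W(\rho_{C'})$.*

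Work over a strictly henselian discrete valuation ring of mixed characteristic, with algebraically closed residue field of characteristic $p$, over which $s$ is defined. Then $s$ reduces to $1$.

Let $\mathcal K$ be the direct image of $\bar{\mathbf Q}_l$ under the proper map from $\{(g,B);g\in B\}$ to $G\times T$. On each geometric fibre this map is small and birational onto its image. So $\mathcal K$ is there an intersection complex, equivariant for the action of $W$ on $T$.

The source is smooth over $T$. Hence the nearby cycles functor $R\Psi$ carries the generic fibre of $\mathcal K$ to its special fibre, and does the same for $\mathcal K|_{G\times\{s\}}$. The first identification is $W$-equivariant, as one checks over the strongly regular semisimple elements. The second is $W_H$-equivariant, by naturality of base change.

The special fibre of $\mathcal K|_{G\times\{s\}}$ is the Springer sheaf in characteristic $p$. Its generic fibre is the Springer sheaf of $H$, transported to $G\times^HsH_{\mathrm{unip}}$. Write $IC_F$ and $IC_{E_1}$ for the simple summands of these two sheaves. Taking multiplicity spaces of $F$ gives
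$$R\Psi(IC_F)=\bigoplus_{E_1\in\mathrm{Irr}\,W}IC_{E_1}^{\oplus[F:E_1]}.\tag{b}$$
Thus $C$ lies in the specialization of the closure of $G\cdot sC'$, which has dimension $|\Phi|-2\mathbf b_{C'}$. The inequality follows.

Suppose that equality holds. Then the specialization of the boundary of $G\cdot sC'$ misses $C$. Near $C$ the complex $IC_{\rho_{C'}}$ is therefore a shifted constant sheaf, and the lowest cohomology sheaf of its nearby cycles contains the constant sheaf on $C$. By (b) applied to $\rho_{C'}$, we have $[\rho_{C'}:\rho_C]\ne0$. The two $b$-invariants agree, so (a) is proved.

**6.2.** Let $U=W_{x,y}$ and $E'\in\mathrm{Irr}\,U$, with $[E':E]\ne0$. Choose $F\in\mathrm{Irr}\,W_H$ with $[E':F]\ne0$ and $[F:E]\ne0$. Apply 3.1(a) to the simple factors of $H$, and then apply 6.1(a). We obtain $a_{E'}\le\mathbf b_C$, and equality implies $j_U^W(E'^\circ)=\rho_C$.

To prove 1.9 it remains to find one pair with equality and to compute $\mathfrak n^p_E$.

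**6.3.** Let $G$ be classical. Then $\dim\phi=1$. Also $\mathfrak n^p_E=1$, because $f$ is constant on families in classical types. For good $p$, Theorem 1.4 supplies the required pair.

Let $p=2$ and let $G$ have type $B$, $C$ or $D$. Put $\delta=2$ in types $B,C$ and $\delta=0$ in type $D$. By [LS, §§2, 3], the representations $E$ and $\rho_C$ have the same list $z^{4,\delta}$, and the two rows of the symbol of $\rho_C$ interlace. Hence $\mathbf b_C=b_{\rho_C}=n^{4,\delta}(E)$.

Apply 4.3 with $m=4$. The $\delta_\nu$ are $0,0,1,1$ in types $B,C$ and are all $0$ in type $D$. We obtain a constituent with $a=\mathbf b_C$ on a subgroup
$$W'_{r_1}\times W'_{r_2}\times W_{r_3}\times W_{r_4},\qquad\text{respectively}\qquad W'_{r_1}\times W'_{r_2}\times W'_{r_3}\times W'_{r_4}.$$
These are groups $W_{x,y}$ with all standard coordinates of $x,y$ in $\{0,\frac12\}$. If the bipartition splits in type $D$, this treats one of its two halves. The diagram automorphism then treats the other.

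**6.4.** Let $G$ be exceptional. A reflection subgroup having a factor of exceptional type is conjugate to a parahoric subgroup. Every other reflection subgroup contributes only ratios $f_{E'^\circ}/f_{E'}=1$.

Compare the correspondences in characteristics $p$ and $0$ in the tables of [Spa]. If $\mathbf b_C$ has the same value in both, so does $\dim\phi$. In this case 1.9 follows from 1.4, 6.2 and the preceding paragraph.

Otherwise $\mathbf b_C$ is larger in characteristic $p$, and $\dim\phi=1$. No parahoric subgroup can then give $a_{E'}=\mathbf b_C$, so it is enough to find a pair with this value. If $\phi=1$, one is provided by [L5, 1.4], which states that $\rho_C$ is the truncated induction of a special representation of some $W_{x,y}$.

Five cases remain, all with $p=2$. We denote a representation by its degree, with $b_E$ as a subscript and with primes as in [L7].

| type | $E$ | $\mathbf b_C$ | $U$ |
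|---|---|---|---|
| $F_4$ | $2''_4$ | $2$ | $B_2A_1$ |
| $F_4$ | $1''_{12}$ | $9$ | $B_4$ |
| $E_7$ | $15_7$ | $6$ | $A_1^6$ |
| $E_8$ | $50_8$ | $6$ | $A_1^6$ |
| $E_8$ | $700_{16}$ | $15$ | $D_4A_1^3$ |

In type $F_4$, apply the automorphism of $W$ that exchanges long and short reflections. The images of the two representations have $c=2$ and $c=9$. These values are attained on parahoric subgroups of the listed types [L7, 2.5]. Those subgroups are of the form $W_{x,0}$ with $x\in\mathbf Z[\frac12]\Phi$, and the automorphism carries them to subgroups $W_{0,y}$ allowed in 1.8.

The last three representations are the truncated inductions of the sign representations of $A_1^7$, $A_1^8$ and $D_4A_1^4$ respectively; see [Al]. So they contain the sign representation of the listed subgroup $U$, and its $a$-value is $\mathbf b_C$. In type $E_7$, $U$ is the parahoric subgroup $(D_2A_1D_2)A_1$ of $W_{0,y}=D_6A_1$. In type $E_8$, the two groups $U$ are the parahoric subgroups $D_2A_1A_1D_2$ and $D_4A_1D_2$ of $W_{0,y}=D_8$. Theorem 1.9 is proved.

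## Index

0.1: $\mathbf b_C$, $A_C$, $\rho_C$

1.1: $a_E$, $f_E$, $E^\circ$

1.2: $W_J$, $\Omega$, $\Omega_{J,E'}$, $\mathbf R_J$

1.3: $c_E$, $\mathcal Z_E$, $\mathfrak f_E$, $\mathfrak n_E$

1.6: $W_{\mathcal B}$, $\Omega_{\mathcal B}$

1.8: $W_{x,y}$, $c_E^p$, $\mathcal Z^p_E$, $\mathfrak n_E^p$

2.4: $A_{ad}$

4.1: $z^{m,\delta}$, $n^{m,\delta}$, $g_j$
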